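\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\def\R{\mathbb R}
\def\diam{\operatorname{diam}}
\def\eps{\varepsilon}
\def\Di{\Delta_\infty}
\def\bO{\overline\Omega}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}

\begin{document}

\title[The Neumann $\infty$-eigenvalue without convexity]{The first Neumann eigenvalue of the $\infty$-Laplacian without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On smooth convex domains the least nontrivial Neumann eigenvalue of the $\infty$-Laplacian is known to be $2/\diam(\Omega)$. We prove this formula, with the intrinsic diameter, for all domains of class $C^{1,1/2}$ and for all planar domains of class $C^1$. In every dimension $n\ge3$ we construct $C^1$ domains on which it fails by an arbitrarily large factor.
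\end{abstract}

\keywords{Infinity Laplacian, Neumann eigenvalues, nonconvex domains}
\subjclass[2020]{35P30, 35P15, 35D40, 35J94}
\maketitle

\section{Introduction and statements}

Let $\Omega\subset\R^n$, $n\ge2$, be a domain (a bounded connected open set) of class $C^1$, with outer normal $\nu$. We consider viscosity solutions of
\begin{equation}\label{P}
\begin{dcases}
\min\{|\nabla u|-\Lambda u,-\Di u\}=0&\text{in }\Omega\cap\{u>0\},\\
\max\{-|\nabla u|-\Lambda u,-\Di u\}=0&\text{in }\Omega\cap\{u<0\},\\
-\Di u=0&\text{in }\Omega\cap\{u=0\},\\
\partial_\nu u=0&\text{on }\partial\Omega,
\end{dcases}
\end{equation}
where $\Di u=D^2u\nabla u\cdot\nabla u$. A number $\Lambda\ge0$ is a \emph{nontrivial eigenvalue} if \eqref{P} has a nonconstant solution in $C(\bO)$. We write $\diam(\Omega)$ for the intrinsic diameter and put
\[
\Lambda_\infty:=\frac2{\diam(\Omega)}.
\]
Esposito, Kawohl, Nitsch and Trombetti \cite{EKNT} proved that $\Lambda_\infty$ is the least nontrivial eigenvalue when $\Omega$ is smooth and convex, and left open whether this holds in general. The answer turns out to depend on the regularity of the boundary and on the dimension.

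\begin{Thm}\label{pos}
Let $\Omega\subset\R^n$ be a domain of class $C^{1,1/2}$, or let $n=2$ and let $\Omega$ be a domain of class $C^1$. Then $\Lambda_\infty$ is the least nontrivial eigenvalue of \eqref{P}.
\end{Thm}

\begin{Thm}\label{neg}
For every $n\ge3$ and $\delta\in(0,1)$ there is a domain $\Omega\subset\R^n$ of class $C^1$ such that \eqref{P} has a nonconstant Lipschitz solution for every $\Lambda\in[\delta\Lambda_\infty,\Lambda_\infty]$.
\end{Thm}

Thus convexity can be deleted from the theorem of \cite{EKNT}, and the resulting statement extends to all $C^1$ domains if and only if $n=2$. In particular it is false for Lipschitz domains in dimension $n\ge3$, however one interprets the boundary condition at corners. We do not claim that the exponent $1/2$ is optimal: for $n\ge3$ the classes $C^{1,\alpha}$ with $0<\alpha<1/2$ remain undecided.

Two consequences drawn in \cite{EKNT} now carry over to nonconvex sets. The first follows from the isodiametric inequality.

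\begin{Cor}
Among the domains of Theorem \ref{pos} with given volume, the ball maximizes the least nontrivial eigenvalue of \eqref{P}.
\end{Cor}

\begin{Cor}\label{hot}
Let $\Omega$ be as in Theorem \ref{pos} and let $u$ be a nonconstant solution with $\Lambda=\Lambda_\infty$. Then $\max u=-\min u$, and every maximum point has intrinsic distance $\diam(\Omega)$ from every minimum point.
\end{Cor}

Problem \eqref{P} is the Neumann counterpart of the problem of Juutinen, Lindqvist and Manfredi \cite{JLM}. By letting $p\to\infty$ in the eigenvalue problem for the $p$-Laplacian, it was shown in \cite[Section 2]{EKNT} and by Rossi and Saintier \cite{RS} that $\Lambda_\infty$ is a nontrivial eigenvalue, with no convexity assumption. We use this result, so only the lower bound in Theorem \ref{pos} has to be proved. That bound was extended to anisotropic operators in \cite{Pi} and to Robin conditions in \cite{AMNT}, in both cases for convex sets, and \cite{AMNT} lists the nonconvex Neumann case as open. Convexity conditions also enter the comparison results for mixed boundary value problems in \cite{CGR,ASS}. They ensure that a cone with vertex in $\Omega$ has positive normal derivative. In a nonconvex domain shortest paths may arrive tangentially at the boundary, and there the viscosity boundary condition gives no direct information.

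Theorem \ref{pos} and Corollary \ref{hot} are deduced at the end of Section \ref{secpos} from a gradient bound, Proposition \ref{lip}. Theorem \ref{neg} combines Proposition \ref{sub} in Section \ref{secneg} with Perron's method. For sup-convolutions and other standard viscosity tools we refer to \cite{CIL}.

\section{Test functions and shortest paths}

Let $d(x,y)$ be the least length of a path from $x$ to $y$ in $\bO$, so that $\diam(\Omega)=\max d$. Since $\Omega$ is $C^1$, using only paths in $\Omega$ gives the same infimum for $x,y\in\Omega$. The term \emph{$S$-Lipschitz} refers to $d$. Shortest paths are parametrized by arclength.

\begin{Def}
A $C^2$ function $\phi$ is an \emph{upper test function} for $v\in C(\bO)$ at $x\in\bO$ if $\phi(x)=v(x)$, $\phi\ge v$ near $x$ in $\bO$, and either $x\in\Omega$ or $\partial_\nu\phi(x)>0$. It is a \emph{lower test function} if $-\phi$ is an upper test function for $-v$.

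A function $u\in C(\bO)$ solves \eqref{P} if at each $x\in\bO$ the operator in \eqref{P} selected by the sign of $u(x)$ is $\le0$ on upper test functions and $\ge0$ on lower test functions.

For $k\ge0$, we call $v$ a \emph{$k$-subsolution} if $\Di\phi(x)\ge0$ for every upper test function at any $x$ with $|\nabla\phi(x)|>k$.
\end{Def}

This notion of solution is a restatement of the one in \cite{EKNT}. We often omit additive constants in test functions.

\begin{Lem}\label{ray}
Let $w$ be $S$-Lipschitz, $S>0$, and let $\phi$ be an upper test function at $x$. Then $|\nabla\phi(x)|\le S$. If $w(z)=w(x)+Sd(x,z)$ for some $z\ne x$, then $|\nabla\phi(x)|=S$ and $\Di\phi(x)\ge0$.
\end{Lem}

\begin{proof}
Suppose that $\nabla\phi(x)\ne0$ and let $e$ be its direction. For small $t>0$ we have $x-te\in\Omega$, so $\phi(x-te)\ge\phi(x)-St$. This gives $|\nabla\phi(x)|\le S$, and $D^2\phi(x)e\cdot e\ge0$ in case of equality. If $z$ exists, then $w$ grows at rate $S$ along a shortest path from $x$ to $z$, so $|\nabla\phi(x)|\ge S$.
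\end{proof}

The next lemma is an analogue of Liberman's lemma for convex surfaces \cite{Li}.

\begin{Lem}\label{lib}
Let $x_0\in\partial\Omega$ and $\nu(x_0)=-e_n$. If $\gamma$ is a shortest path in a sufficiently small neighbourhood of $x_0$, then $\gamma_n$ is concave, and the total variation of $\gamma'$ on any interval is at most $n$ times that of $\gamma_n'$.
\end{Lem}

\begin{proof}
Let $e$ be $e_n$ or $(e_n\pm e_i)/\sqrt2$, $i<n$. It suffices to show that $\gamma\cdot e$ is concave. If not, it lies strictly below its chord on some interval $(t_1,t_2)$. Replace this component of $\gamma$ by the chord. Near $x_0$, small translations in direction $e$ preserve $\bO$, so the new path $\tilde\gamma$ lies in $\bO$. But $\int_{t_1}^{t_2}|\tilde\gamma'|^2<t_2-t_1$, so $\tilde\gamma$ is shorter than $\gamma$.
\end{proof}

As in \cite{EKNT,PSSW}, we compare with concave quadratic functions of the distance.

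\begin{Def}
A \emph{contact} of a $k$-subsolution $v$ is a triple $(\gamma,s,a)$, where $\gamma:[-T,0]\to\bO$ is a shortest path, $s>k$, $a>0$, and
\begin{equation}\label{contact}
v(x)\le v(\gamma(0))+s\,f\big(d(x,\gamma(-T))-T\big),\qquad f(t):=t-at^2,
\end{equation}
for all $x\in\bO$ near $\gamma(0)$.
\end{Def}

By the triangle inequality, \eqref{contact} remains true in a fixed neighbourhood of $\gamma(0)$ when $T$ is decreased.

\begin{Lem}\label{tang}
A $k$-subsolution that is not $k$-Lipschitz has a contact. Every contact satisfies $\gamma(0)\in\partial\Omega$ and $\gamma'(0^-)\cdot\nu(\gamma(0))=0$.
\end{Lem}

\begin{proof}
Let $v(x)-v(y)>kd(x,y)$. Choose a quadratic polynomial $g$ with $g(0)=0$, $g''<0$, $g'>k$ on $[0,\diam(\Omega)]$ and $v(x)-v(y)>g(d(x,y))$. Then $v-g(d(\cdot,y))$ attains its maximum away from $y$. This gives a contact with $s=g'$ and $a=-g''/(2g')$.

Suppose that a contact has $\gamma(0)\in\Omega$ or $\gamma'(0^-)\cdot\nu>0$. Then for small $T$ the path is a segment, and $d(x,\gamma(-T))=|x-\gamma(-T)|$ for $x\in\bO$ near $\gamma(0)$. The right side of \eqref{contact} is now an upper test function with $|\nabla\phi|=s>k$ and $\Di\phi=-2as^3<0$, which is impossible.
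\end{proof}

After a rigid motion, subtraction of a constant from $v$, and division of $v$ and $k$ by $s$, any given contact is \emph{normalized}:
\[
\gamma(0)=0,\quad v(0)=0,\quad s=1>k,\quad\nu(0)=-e_n,\quad\gamma'(0^-)=e_1 .
\]

\section{No nontrivial eigenvalue lies below $\Lambda_\infty$}\label{secpos}

\begin{Prop}\label{lip}
If $\Omega$ is as in Theorem \ref{pos}, then every $k$-subsolution is $k$-Lipschitz.
\end{Prop}

We have to exclude contacts. In a $C^{1,1/2}$ domain the bending of the boundary and the concavity of $f$ have effects of the same order. We therefore pass to an almost extremal contact, and slide it to a place where $\gamma$ is unusually straight.

\begin{proof}[Proof of Proposition \ref{lip} for $C^{1,1/2}$ domains]
The constants $C,C_0,C_1$ depend only on $\Omega$. We have
\begin{align}
(y-x)\cdot\nu(x)&\le C|x-y|^{3/2}&&(x\in\partial\Omega,\ y\in\bO),\label{G1}\\
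d(x,y)&\le|x-y|+C|x-y|^2&&(x,y\in\bO).\label{G2}
\end{align}
It is enough to check \eqref{G2} in a chart where $\Omega$ is an epigraph. Let $c(t)$ be the unit speed segment from $x$ to $y$, and let $h(t)$ be its signed depth below the graph. If $h>0$ somewhere, then $h'$ has a zero, so $|h'|\le C|x-y|^{1/2}$. The path $c+h^+e_n$ lies in $\bO$ and has speed at most $1+c_n'(h^+)'+(h')^2/2$. Integration gives \eqref{G2}.

For a normalized contact and small $r$, the function $\gamma_n$ is concave and nonpositive on $[-2r,0]$, and $\gamma_n(-2r)\ge-Cr^{3/2}$ by \eqref{G1}. Hence $0\le\gamma_n'\le C\sqrt r$ on $(-r,0)$, and by Lemma \ref{lib}
\begin{equation}\label{G3}
\operatorname{Var}_{(-r,0)}\gamma'\le C\sqrt r .
\end{equation}
Given an origin $o$, an orthonormal frame and $\rho>0$, we use the coordinates $x=o+\rho te_1+\rho^{3/2}z$ with $z\perp e_1$. The function
\[
\phi_{B,\mu}=\rho t+\rho^2\big(-\tfrac a2t^2+B|z|^2-\mu z_n\big)
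\]
satisfies
\begin{equation}\label{test}
\begin{aligned}
\nabla\phi_{B,\mu}&=(1-a\rho t)e_1+\sqrt\rho\,(2Bz-\mu e_n),\\
\Di\phi_{B,\mu}&=-a(1-a\rho t)^2+2B|2Bz-\mu e_n|^2 .
\end{aligned}
\end{equation}
Suppose that $v$ has contacts, and let $a^*$ be the supremum of their coefficients $a$.

\smallskip
\noindent\textbf{Step 1.} \emph{$a^*$ is finite.}
Fix a normalized contact, take $o=0$ and let $\rho\to0$. Apply \eqref{contact} with $T=2\rho$. By \eqref{G3}, the point $\gamma(-2\rho)$ lies within $C\rho^{3/2}$ of $-2\rho e_1$, and its first coordinate is at least $-2\rho$. So \eqref{G2} gives, for $|t|\le1$ and bounded $z$,
\[
v\le\rho t+\rho^2(-at^2+2|z|^2+C_0).
\]
We may take $C_0\ge1$ so large that $z_n\le C_0$ and $|\nu+e_n|\le C_0\sqrt\rho$ at the points of $\partial\Omega$ in this region. Put $\mu=8C_0$ and $\phi=\phi_{3,\mu}$, and suppose that $a>1100\mu^2$. Then
\[
\rho^{-2}(v-\phi)\le-\tfrac a2t^2-|z|^2+\mu|z|+C_0,
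\]
which is negative on the boundary of the cylinder $\{|t|\le1,\ |z|\le2\mu\}$. Since $v(0)=\phi(0)$, there is a local maximum of $v-\phi$, relative to $\bO$, inside the cylinder. At that point $|\nabla\phi|>k$ and $\Di\phi\le-a+6(13\mu)^2+o(1)<0$. If the point lies on $\partial\Omega$, then also $\partial_\nu\phi\ge\sqrt\rho\,(\mu-7C_0-o(1))>0$. This is impossible, so $a^*\le1100\mu^2$.

\smallskip
\noindent\textbf{Step 2.} \emph{If a normalized contact has $a>a^*-\delta$, where $\delta>0$, then}
\begin{equation}\label{near}
v(\gamma(-r))\ge f(-r)-2\delta r^2\quad\text{for all small }r>0 .
\end{equation}
Put $g(t)=f(t)-\delta t(t-r)$ and consider $v-g(d(\cdot,\gamma(-r))-r)$ on the ball $\{d(\cdot,\gamma(-r))\le2r\}$. It vanishes at $0$ and is nonpositive where the distance equals $2r$. If \eqref{near} fails, it is negative at the centre. It then has a maximum point at a distance strictly between $0$ and $2r$. For small $r$ this produces a contact with slope $1+O(r)>k$ and coefficient $(a+\delta)/(1+O(r))>a^*$, a contradiction.

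\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}
For each large integer $N$ take a normalized contact with $a>a^*-N^{-3}$, and then a sufficiently small $\rho$, depending on $N$ and on the contact. From now on $o(\cdot)$ refers to $N\to\infty$. Divide $[-5N\rho,0]$ into $N$ equal intervals. By \eqref{G3}, inside one of them, say $[t_0-3\rho,t_0+2\rho]$, the variation of $\gamma'$ is at most $C\sqrt{\rho/N}$.

Put $Y(\tau)=\gamma(t_0+\rho\tau)$ and $o=Y(0)$. Rotate the frame by $o(1)$ so that $e_1=\gamma'(t_0^-)$. There is a positive $\eps=o(1)$ such that $|\gamma'-e_1|\le\eps\sqrt\rho$ on this interval, and such that $\Omega$ is, in $B_{10\rho}(o)$, an epigraph in direction $e_n$ with Lipschitz constant less than $\eps$. The point $Y(\tau)$ has coordinates $t=\tau+o(\rho)$ and $|z|\le3\eps$. By \eqref{near},
\begin{equation}\label{centre}
v(o)\ge f(t_0)-o(\rho^2).
\end{equation}

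Let $x\in\bO$ have coordinates $|t|\le1$ and $|z|\le1/2$. We claim that
\begin{equation}\label{dist}
d(x,Y(-3))\le\rho(t+3)+\rho^2\big(\tfrac12|z|^2+C_1(z_n^-)^{4/3}+o(1)\big).
\end{equation}
Put $\ell=(z_n^-+\eps)^{2/3}\le1$, and let $z^*$ be $z$ with its last component replaced by $z_n^++\eps$. The path
\[
Y(\tau)+\frac{\tau+3}{t-\ell+3}\,\rho^{3/2}z^*,\qquad-3\le\tau\le t-\ell,
\]
lies in $\bO$ and has length at most $\rho(t-\ell+3)+\rho^2(\frac12|z|^2+o(1))$. Let $x^*$ be its endpoint. The $e_1$-component of $x-x^*$ is $\rho\ell+o(\rho^2)$, and the orthogonal component has length at most $4(\rho\ell)^{3/2}$. By \eqref{G2}, $d(x,x^*)\le\rho\ell+C\rho^2\ell^2+o(\rho^2)$. This proves \eqref{dist}.

Now fix $\mu\in(0,1/8)$ with $162\mu^2<a^*/2$, and $\zeta>0$ with $C_1\zeta^{1/3}=\mu/2$. Put $\phi=f(t_0)+f'(t_0)\phi_{1,\mu}$ and note that $1\le f'(t_0)\le1+o(1)$. In the region $\{|t|\le1,\ |z|\le4\mu,\ z_n\ge-\zeta\}$, \eqref{contact} and \eqref{dist} give
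\begin{equation}\label{gap}
\rho^{-2}(v-\phi)\le-\tfrac a2t^2-\tfrac12|z|^2+\mu z_n^+-\tfrac\mu2z_n^-+o(1).
\end{equation}
On the boundary of the region the right side is below a fixed negative number. By \eqref{centre}, $v-\phi$ has a local maximum of value at least $-o(\rho^2)$ at a point $\hat x\in\bO$ inside the region. By \eqref{test}, $|\nabla\phi(\hat x)|>k$ and $\Di\phi(\hat x)<0$. Hence $\hat x\in\partial\Omega$ and $\partial_\nu\phi(\hat x)\le0$.

Let $(t,z)$ be the coordinates of $\hat x$. Since $Y(t)\in\bO$ and $\hat x$ is on the graph, $z_n\le o(1)$. Then \eqref{gap} forces $|z|=o(1)$. For fixed $\ell\in(0,1)$ we thus have $Y(t-\ell)-\hat x=-\rho\ell e_1+o(\rho^{3/2})$, and \eqref{G1} gives $e_1\cdot\nu(\hat x)\ge-\sqrt\rho\,(C\sqrt\ell+o(1))$. As $\nu(\hat x)=-e_n+o(1)$, we obtain
\[
\partial_\nu\phi_{1,\mu}(\hat x)\ge\sqrt\rho\,\big(\mu-C\sqrt\ell-o(1)\big).
\]
This is positive for small $\ell$ and large $N$, a contradiction.
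\end{proof}

In the plane we argue differently. We write the equation in divergence form, with a flux that is turned towards the interior of $\Omega$. The flux is built from the heat kernel. The link between the planar $\infty$-Laplacian and the heat equation is known from the hodograph method, see \cite{Br}.

\begin{Lem}\label{flux}
Let $1/2\le s_0\le1<S'$ and $P=\{p\in\R^2:|p|\le S',\ |p_2|\le1/4\}$. There is a smooth map $J:P\to\R^2$, vanishing for $|p|\le s_0$, such that
\begin{enumerate}
\item[(a)] $\operatorname{tr}(DJ(p)X)=c(p)\,Xp\cdot p$ for symmetric $X$, where $c\ge0$ is continuous and vanishes for $|p|\le s_0$;
\item[(b)] $J(p)\cdot p>s_0|J(p)|$ if $|p|>s_0$;
\item[(c)] $J(p)\cdot(-m,1)\ge0$ if $|m|\le1/100$ and $p\cdot(-m,1)\ge0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The set $P\cap\{|p|>s_0\}$ has two components. We define $J$ on the right one and extend it to the left one by reflection. Write $p=s_0e^\sigma(\cos\theta,\sin\theta)$, with $|\theta|\le\pi/6$ and $0<\sigma\le\sigma_0:=\log(2S')$. Fix $\Theta>1+\sqrt{6\sigma_0}$ and set, in the polar frame,
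\[
\beta=\sigma^{-1/2}e^{-(\theta+\Theta)^2/(4\sigma)},\qquad J=|p|\,(-\beta_\theta\,e_r+\beta\,e_\theta).
\]
This field vanishes to infinite order at $\sigma=0$. In the polar frame the $\theta\theta$ entry of $DJ$ is zero, and the off-diagonal entries add up to $\beta_\sigma-\beta_{\theta\theta}=0$. The $rr$ entry is $-\beta_\theta-\beta_{\theta\sigma}$, which is positive since $(\theta+\Theta)^2>6\sigma$. This proves (a).

The direction of $J$ is that of $p$ turned counterclockwise by $\vartheta\in(0,\pi/2)$, where $\tan\vartheta=2\sigma/(\theta+\Theta)$. This gives (c). Finally $\tan^2\vartheta<2\sigma<e^{2\sigma}-1$, so $\cos\vartheta>s_0/|p|$, which is (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{lip} for planar $C^1$ domains]
Suppose that $v$ is not $k$-Lipschitz. The function $\max_z\{v(z)-(k+1)d(\cdot,z)\}$ is a $k$-subsolution by Lemma \ref{ray}. It either equals $v$ or has Lipschitz constant exactly $k+1$. So we may assume that $v$ is Lipschitz. Take a normalized contact, and let $S\ge1$ be a Euclidean Lipschitz constant of $v$. We work in a neighbourhood of $0$ in which $\Omega=\{x_2>\psi(x_1)\}$ with $|\psi'|\le1/(100S)$.

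\smallskip
\noindent\textbf{Step 1.} \emph{We may assume that $|\partial_2v|\le1/4$ near $0$.}
Fix a small $T$, and put $y=\gamma(-T)$ and $t(x)=d(x,y)-T$. For $x$ near $0$ we have $|x_2-y_2|<d(x,y)/8$. At a point $x\in\Omega$ of differentiability, $\nabla t(x)$ is the final direction of a shortest path from $y$ to $x$. Hence $\partial_2t\le1/8$ by Lemma \ref{lib}. If $\partial_2t(x)<-1/8$, the final segment, followed backwards, moves away from the graph. It is then the whole path, contrary to the bound on $|x_2-y_2|$. Thus $|\partial_2f(t)|\le1/5$ a.e.\ near $0$.

For a small $R>0$ and $x\in\bO$ near $0$ put
\[
\tilde v(x)=\max_{\psi(x_1)\le\xi\le R}\big\{v(x_1,\xi)-\tfrac14|\xi-x_2|\big\}.
\]
This function is Lipschitz, $|\partial_2\tilde v|\le1/4$, and $v\le\tilde v\le f(t)$. Any maximizer satisfies $|\xi-x_2|\le20\,(f(t(x))-v(x))$, so $\xi\to0$ as $x\to0$.

Let $\phi$ be an upper test function for $\tilde v$ at $x$, and let $\hat x=(x_1,\xi)$ with $\xi$ a maximizer. We claim that $\phi(\cdot+x-\hat x)$ is an upper test function for $v$ at $\hat x$. This is clear if $x=\hat x$ or if both points lie in $\Omega$. Otherwise the lower of the two points is on $\partial\Omega$, and moving parallel to the graph gives $|\phi_1+\psi'\phi_2|\le2S$ at $x$. If $\xi>x_2$, then $\phi_2(x)\ge1/4$, so $\partial_\nu\phi(x)<0$, which is excluded. If $\xi<x_2$, then $\phi_2(x)=-1/4$, so $\nabla\phi(x)\cdot\nu(\hat x)>0$, as claimed.

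Thus $\tilde v$ is a $k$-subsolution near $0$ with the same contact. The rest of the proof is local, and we rename $\tilde v$ as $v$.

\smallskip
\noindent\textbf{Step 2.} \emph{Reduction to a gradient bound.}
For small $r$ put
\[
s_0=1-ar>\max\{k,\tfrac12\},\qquad b(x)=s_0\big(d(x,\gamma(-r))-r\big)-ar^2,
\]
and $B=\{d(\cdot,\gamma(-r))<3r\}$. By \eqref{contact}, $v<b$ at $\gamma(-r)$ and where $d(\cdot,\gamma(-r))=3r$. We shall prove that
\begin{equation}\label{goal}
|\nabla v|\le s_0\quad\text{a.e.\ in }B\cap\{v>b\}.
\end{equation}
Then $\max\{v,b\}$ grows at rate at most $s_0$ along $\gamma|_{[-r,0]}$. This gives the contradiction $0=v(0)\le b(\gamma(-r))+s_0r=-ar^2$.

\smallskip
\noindent\textbf{Step 3.} \emph{Proof of \eqref{goal}.}
Fix $\eta>0$, let $\eps>0$ be small depending on $\eta$, and put
\[
w(x)=\max_y\Big\{v(y)-\frac{|x-y|^2}{2\eps}\Big\},\qquad h(x)=x_2-\psi(x_1),
\]
where $y$ ranges over a compact neighbourhood of $\overline B$ in $\bO$. The function $w$ is semiconvex, and $|\nabla w|\le S'$ in $B$ with $S'>1$ independent of $r,\eta,\eps$. We take $r$ so small that $S'|\psi'|\le1/4$ near $B$. For a.e.\ $x\in B$ the maximizer is $y=x+\eps p$, where $p=\nabla w(x)$. Since $h\in C^1$, we have, uniformly,
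\begin{equation}\label{h}
0\le h(y)=h(x)+\eps\,p\cdot\nabla h(x)+o(\eps),\qquad\nabla h(y)=\nabla h(x)+o(1).
\end{equation}

Let $U=B\cap\{h>\eta\eps/2\}$. If $x\in U$ and $y\in\partial\Omega$, then \eqref{h} gives $p\cdot\nu(y)>0$. So functions touching $w$ from above at $x\in U$ translate to upper test functions for $v$ at $y$. Moreover $p\in P$. Indeed, Step 1 gives $p_2\ge-1/4$, and also $p_2\le1/4$ if $y\in\Omega$, while $p_2<\psi'p_1\le1/4$ if $y\in\partial\Omega$. By Alexandrov's theorem, $c(\nabla w)\Di w\ge0$ a.e.\ in $U$.

The mollifications $w_j$ of $w$ have gradients in the convex set $P$. The functions $\operatorname{div}J(\nabla w_j)=c(\nabla w_j)\Di w_j$ are bounded below uniformly in $j$, and converge a.e.\ to $c(\nabla w)\Di w$. Fatou's lemma gives $\operatorname{div}J(\nabla w)\ge0$ in $\mathcal D'(U)$.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Test the last inequality with $(w-b)^+\chi(h/(\eta\eps))$, which has compact support in $U$. In the layer $\{\eta\eps<h<2\eta\eps\}$ we have $p\cdot\nabla h\ge-3\eta$ by \eqref{h}. By (c) and compactness, $J(p)\cdot\nabla h\ge-\omega(\eta)$ there, where $\omega(\eta)\to0$ as $\eta\to0$. The layer has area $O(\eta\eps)$, and $|\nabla b|\le s_0$. Therefore
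\[
\int_{B\cap\{w>b\}}\chi\Big(\frac h{\eta\eps}\Big)\big(J(\nabla w)\cdot\nabla w-s_0|J(\nabla w)|\big)\,dx\le C\omega(\eta),
\]
with $C$ independent of $\eta$ and $\eps$. Let $\eta\to0$ and $\eps=\eps(\eta)\to0$. By (b), $(|\nabla w|-s_0)^+\to0$ in $L^1_{\rm loc}(\Omega\cap B\cap\{v>b\})$. Since $w\to v$ uniformly, \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos} and Corollary \ref{hot}]
Let $u$ be a nonconstant solution and put $M_\pm=\max u^\pm$. Then $\pm u$ is a $\Lambda M_\pm$-subsolution. By Proposition \ref{lip}, $u$ is $\Lambda\min\{M_+,M_-\}$-Lipschitz. In particular $M_+$ and $M_-$ are both positive. If $x$ is a maximum point and $y$ a minimum point, then
\[
M_++M_-\le\Lambda\min\{M_+,M_-\}\,d(x,y)\le\Lambda\,\frac{M_++M_-}2\,\diam(\Omega).
\]
So $\Lambda\ge\Lambda_\infty$, and equality forces $M_+=M_-$ and $d(x,y)=\diam(\Omega)$.
\end{proof}

\section{Smaller eigenvalues exist on $C^1$ domains when $n\ge3$}\label{secneg}

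Write $x=(x',x_3)\in\R^3$. Fix $\eps\in(0,1/100)$ and put $F(x)=1-|x'|^2$. For $h>0$ and $\psi:\R^2\to(-h/2,h/2)$ let
\[
E_\psi=\{|x'|\le3,\ \psi(x')\le x_3\le h\}.
\]
On the graph of $\psi$, $\nu$ denotes the downward unit normal.

\begin{Prop}\label{sub}
There are $h\in(0,1/2)$, $\psi\in C^1_c(\{|x'|<3\})$ with $|\psi|<h/2$, and a Lipschitz function $v$ on $E_\psi$ with the following properties.
\begin{enumerate}
\item[(a)] $|v-F|\le\eps$, and $|\nabla v-\nabla F|\le\eps/100$ a.e.
\item[(b)] Near $\{x_3=h\}$, $v$ is smooth and $\partial_3v<0$.
\item[(c)] At points of $E_\psi$ with $\eps<|x'|<2$ and $x_3<h$, every upper test function satisfies $\Di\phi\ge0$.
\end{enumerate}
\end{Prop}

We start from a subsolution that violates the Neumann condition by a small amount $\eta$. Cutting thin grooves of slope $L$ along the gradient lines reduces the violation to $q(L)\eta$, with $q(L)<1$. The operation can be repeated without adding up the slopes, so a $C^1$ limit exists. This scheme of successive corrugations is modelled on the construction of $C^1$ isometric embeddings by Nash \cite{Na}. We first describe the cross-section of a groove. A branch of a maximum is called \emph{active} at the points where it attains the maximum.

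\begin{Lem}\label{profile}
Let $0<a\le1/100$, $\mathcal C=\{z\in\R^2:z_2\ge-|z_1|/4\}$ and $G_\pm(z)=-|z-(\pm a,-1)|$. There are $b_0,q_0\in(0,1)$, a closed rectangle $Q$, and a smooth function $G_0<0$ on $Q$ with $\Di G_0>0$ and $|\nabla G_0|\le2$, such that the following holds. Put $G=\max\{G_+,G_-,G_0\}$ in $Q$ and $G=\max\{G_+,G_-\}$ outside $Q$.
\begin{enumerate}
\item[(a)] $G_0$ is not active on $\mathcal C\cap\partial Q$.
\item[(b)] Let $|z_2|\le|z_1|/4$ and $|m|\le1/4$. If $b_0\le|z_1|\le1$, assume also that $m\operatorname{sign}z_1\ge2a$. Then every branch active at $z$ satisfies
\[
\nabla G_i(z)\cdot\frac{(m,-1)}{\sqrt{1+m^2}}\le q_0 .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Put $g(z_2)=-\sqrt{a^2+(1+z_2)^2}$, $Q=[-b,b]\times[-\frac12,\frac12]$ and
\[
G_0=g(z_2)+\frac a4z_1+2000z_1^2+\frac{ab}{32}(1-4z_2),
\]
where $b\le a/32000$ is small. On $Q$ we have $a/8\le\partial_1G_0\le3a/8$, $|\partial_2G_0|\le3/2$ and $g''\ge-8a^2$. Hence $\Di G_0\ge4000a^2/64-18a^2>0$. For small $b$ we also have $\max G_\pm\ge g(z_2)+a|z_1|/2$ on $Q$. So $G_0$ is inactive on the top and on the lateral sides of $Q$. The bottom does not meet $\mathcal C$, and (a) follows. Since $G_0(0)>G_\pm(0)$, there is $b_0\in(0,b)$ such that only $G_0$ is active when $|z_2|\le|z_1|\le b_0$.

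For $|z_1|,|z_2|\le b$ and small $b$ we have
\[
|\nabla G_0|^2\le\frac{9a^2}{64}+\frac1{1+a^2}+O(b)\le1-\frac{a^2}2 .
\]
This proves (b) for $G_0$. By symmetry it remains to consider $G_+$ for $z_1\ge b_0$. Its gradient is the unit vector in direction $(a-z_1,-1-z_2)$. If $z_1\le1$, this is the direction of $(m',-1)$ with $m'\le4a/3$, whereas $m\ge2a$. If $z_1\ge1$, it makes an angle of at least $\arctan(3/4)$ with $(0,-1)$, whereas $|m|\le1/4$. In both cases the angle with $(m,-1)$ is bounded away from zero.
\end{proof}

A function is \emph{piecewise strict} if it is locally the maximum of finitely many smooth functions with $\Di>0$. A \emph{state} is a quadruple $(\psi,v,A,\eta)$ such that:
\begin{itemize}
\item $\psi$ is smooth, $|\psi|<h/2$ and $|\nabla\psi|\le1/100$;
\item $A$ is an open annulus centred at $0$, with $\{\eps\le|x'|\le2\}\subset A\subset\{\eps/2<|x'|<5/2\}$;
\item $v$ is piecewise strict near $E_\psi$, and $|\nabla v-\nabla F|\le\eps/100$ a.e.\ in $E_\psi$;
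\item $v$ is smooth near the graph of $\psi$ over $\overline A$, and on that graph $\partial_\nu v$ equals the constant $\eta\in(0,\eps/100]$.
\end{itemize}
Let $X(x')=\nabla v-\eta\nu$ be the tangential gradient of $v$ at $(x',\psi(x'))$. Its horizontal projection has length at least $\eps/2$, and its direction $\tau(x')\in S^1$ is close to $-x'/|x'|$. So the integral curves of $X$ form a compact smooth family of disjoint arcs. They cross the annulus and cover the graph over $\overline A$. We write $\partial_\tau$ and $\partial_\perp$ for the derivatives in the directions $\tau$ and $\tau^\perp$.

\begin{Lem}\label{step}
There is an absolute constant $C_*$, and for each $L\in(0,10^{-3}]$ a number $q=q(L)\in(0,1)$, with the following property. Let $(\psi,v,A,\eta)$ be a state, $A'\Subset A$ a concentric annulus, $\psi_*$ a smooth function with $|\nabla\psi_*|\le1/100$, and $\kappa>0$. Then there are a smooth $\tilde\psi$ and a function $\tilde v$, piecewise strict near $E_{\tilde\psi}$, such that:
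\begin{enumerate}
\item[(a)] $\tilde\psi-\psi\in C_c^\infty(A)$, $|\tilde\psi-\psi|<\kappa$, and $\tilde v=v$ where $x_3\ge\psi+\kappa$;
\item[(b)] on $A$ we have $|\partial_\tau(\tilde\psi-\psi)|\le\kappa$ and
\[
|\partial_\perp(\tilde\psi-\psi_*)|\le\max\{|\partial_\perp(\psi-\psi_*)|,L\}+\kappa;
\]
\item[(c)] $\tilde v$ is smooth near the graph of $\tilde\psi$ over $\overline{A'}$, and its normal derivative there is $q\eta$;
\item[(d)] its tangential gradient satisfies $|\tilde X-X|\le C_*\eta$ on $A'$, and
\[
\|\nabla\tilde v-\nabla F\|_{L^\infty(E_{\tilde\psi})}\le\|\nabla v-\nabla F\|_{L^\infty(E_\psi)}+C_*\eta .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Apply Lemma \ref{profile} with $a=L/4$. Choose $\theta\in(0,1/2)$ and $q',q$ with $(1+\theta)q_0<q'<q<1$, and put $\eta_1=(1+\theta)\eta$. We shall choose, in this order, a large $K$, a small radius $r$, finitely many integral curves, and a small $\rho$. Constants $C$, and those in $O(1)$, $O(|z|)$ and $O(r)$, depend on the data of the lemma but on none of these choices. Constants in $O(\rho)$ may depend on everything except $\rho$.

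\smallskip
\noindent\textbf{Step 1.} \emph{The grooves.}
Take an annulus $A''$ with $A'\Subset A''\Subset A$. Let $\chi:\R^2\to[-1,1]$ be smooth, equal to $1$ near $\overline{A''}$ and equal to $-1$ outside a compact set $Z\subset A$.

Around an integral curve $\Gamma(t)$, parametrized by arclength, use the coordinates
\[
x=\Gamma(t)+z_1e_1(t)+z_2e_2(t),\qquad|z|\le r .
\]
Here $e_1$ is the normalized projection of $(\tau^\perp,\partial_\perp\psi_*)$ onto $\dot\Gamma^\perp$, and $e_2$ is the upward unit vector orthogonal to $\dot\Gamma$ and $e_1$. The gradients of $t,z_1,z_2$ are $\dot\Gamma,e_1,e_2$ up to $O(|z|)$. We write $\chi(t)$ for the value of $\chi$ at the projection of $\Gamma(t)$. For small $r$, choose finitely many distinct curves $\Gamma_j$ such that the interiors of the thin tubes
\begin{equation}\label{thin}
\{\chi(t)=1,\ |z|\le\theta r/10\}
\end{equation}
cover the graph of $\psi$ over $\overline{A''}$.

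Let $y_j(x')$ be the signed distance from the projection of $\Gamma_j$, increasing in direction $\tau^\perp$. Take cutoffs $\xi_j\in C_c^\infty(A;[0,1])$ supported in small disjoint neighbourhoods of these projections, with $\xi_j=1$ near the part of the $j$-th projection that lies in $Z$. Take $\beta\in C_c^\infty(\R;[0,1])$ with $\beta=1$ on $[-2,2]$, and a smooth odd $\sigma:\R\to[-1,1]$ with $\sigma=1$ on $[b_0/2,\infty)$. With $b(x')=\partial_\perp(\psi-\psi_*)$ define
\[
\tilde\psi=\psi+\rho\sum_j\xi_j\int_0^{y_j/\rho}\beta(s)\big(L\sigma(s)-b(x')\big)\,ds .
\]
Then $\tilde\psi-\psi=O(\rho)$, and every $\Gamma_j$ lies on the new graph. On the support of $\xi_j$, with $\beta$ and $\sigma$ evaluated at $y_j/\rho$,
\begin{equation}\label{slopes}
\partial_\tau(\tilde\psi-\psi)=O(\rho),\qquad
\partial_\perp(\tilde\psi-\psi_*)=(1-\xi_j\beta)b+\xi_j\beta L\sigma+O(\rho).
\end{equation}
This proves (b). It also shows that the new normal $\tilde\nu$ satisfies $X\cdot\tilde\nu=O(\rho)$. Hence, throughout the tube around $\Gamma_j$,
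\begin{equation}\label{align}
\dot\Gamma_j(t)\cdot\tilde\nu=O(r)+O(\rho).
\end{equation}

Let $\vartheta$ be the inclination of $\dot\Gamma_j(t)$ to the horizontal plane, so that $|\vartheta|\le1/100$. The new graph meets the disc $\{t=\text{const}\}$ in a curve through $z=0$. Up to $O(r)+O(\rho)$, the angle of this curve with $e_1$ is
\[
\arctan(\partial_\perp\tilde\psi\cos\vartheta)-\arctan(\partial_\perp\psi_*\cos\vartheta).
\]
Both derivatives here have modulus at most $1/50$. So the slope $m$ of the curve satisfies $|m|\le1/4$, and the part of $E_{\tilde\psi}$ in the disc lies in $\mathcal C$. If $\chi(t)>-1$ and $b_0\le\pm z_1/\rho\le1$, then $b_0/2\le\pm y_j/\rho\le2$ on the curve, and \eqref{slopes} gives $\pm m\ge L/2=2a$. Thus Lemma \ref{profile}(b) applies to $z/\rho$ and $m$ whenever $\chi(t)>-1$.

\smallskip
\noindent\textbf{Step 2.} \emph{Covering the boundary by new branches.}
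Put $\Xi(s)=\eta_1s+Ks^2$. In the tube around $\Gamma=\Gamma_j$ define, for $z$ near $\mathcal C$,
\[
w^j=v(\Gamma(t))+\tfrac12\theta\eta r\,\chi(t)+\Xi\big(\rho\,G(z/\rho)\big).
\]
For small $r$ and $\rho$ we have $\eta\le\Xi'\le\eta_1$ on the relevant range. So $w^j$ is the maximum of the branches $w_i$ obtained by replacing $G$ with $G_i$.

We check that $\Di w_i>0$. Let $W=(\nabla w_i\cdot\nabla z_1,\nabla w_i\cdot\nabla z_2)$, so that $W=\nabla_zw_i+O(|z|)$. The first derivatives of $w_i$ and $\partial_t^2w_i$ are $O(1)$, and $\partial_t\nabla_zw_i=0$. The chain rule therefore gives
\[
\Di w_i=D_z^2w_i\,W\cdot W+O(1).
\]
For $i=\pm$ write $z-\rho(\pm a,-1)=R\omega$ with $|\omega|=1$. On $\mathcal C$ we have $R\ge|z|/2$, and
\[
\nabla_zw_\pm=-\Xi'\omega,\qquad D_z^2w_\pm=2K\,\omega\otimes\omega-\frac{\Xi'}R\,\omega^\perp\otimes\omega^\perp .
\]
Hence $\Di w_\pm\ge K\eta^2-C|z|^2/R-C>0$ for large $K$ and small $r$. For $i=0$ we get $\Di w_0=\rho^{-1}(\eta_1^3\Di G_0+O(\rho))>0$.

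On $\Gamma$ the component of $\nabla v$ orthogonal to $\dot\Gamma$ is $\eta\nu$. So $|v-v(\Gamma(t))|\le\eta|z|+C|z|^2$. Also $\rho G(z/\rho)=-|z|+O(\rho)$. If $(K+C)r\le\theta\eta/4$, it follows that
\[
\tfrac12\theta\eta r\chi-3\eta|z|-O(\rho)\le w^j-v\le\tfrac12\theta\eta r\chi-\tfrac34\theta\eta|z|+O(\rho).
\]
Thus $w^j<v$ where $|z|=r$ or $\chi(t)=-1$, while $w^j>v$ in the thin tube \eqref{thin}. Consequently $\hat v=\max\{v,\max_jw^j\}$, with each $w^j$ used only in its own tube, is piecewise strict near $E_{\tilde\psi}$.

For small $\rho$ the thin tubes also cover the new graph over $\overline{A''}$, so $v$ is not active there. By \eqref{align} and Lemma \ref{profile}(b), every branch that is active there satisfies
\begin{equation}\label{gain}
\partial_{\tilde\nu}w_i\le q_0\eta_1+O(r)+O(\rho)<q'\eta .
\end{equation}
Moreover $|\nabla w_i-\nabla v|\le2\eta_1+\eta+O(r)\le5\eta$ in the tubes.

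\smallskip
\noindent\textbf{Step 3.} \emph{Smoothing near the boundary.}
Now $\tilde\psi$ and $\hat v$ are fixed. Near the new graph, let $s(x)$ be the signed distance from it, positive above, and let $\pi(x)\in\R^2$ be the horizontal position of the nearest point. The trace $g(x')=\hat v(x',\tilde\psi(x'))$ is Lipschitz and semiconvex. So its mollifications $g_\lambda$ have bounded gradients and Hessians bounded below, uniformly in $\lambda$. By \eqref{gain} and compactness, for small $s_1>0$,
\[
\hat v\ge g(\pi)-q'\eta s\quad\text{in the layer }\{\pi\in\overline{A''},\ 0\le s\le s_1\}.
\]
Let $\chi_1:\R^2\to[-1,1]$ be smooth, equal to $1$ near $\overline{A'}$ and equal to $-1$ near $\partial A''$. In the layer put
\[
w=g_\lambda(\pi)+\delta_1\chi_1(\pi)-q\eta s+K_1s^2,\qquad\delta_1=\tfrac14(q-q')\eta s_1 .
\]
If $2K_1s_1\le(q-q')\eta$, then $\nabla w\cdot\nabla s=-q\eta+2K_1s\le-q'\eta$. Hence $\Di w\ge2K_1(q'\eta)^2-C'$, where $C'$ is independent of $K_1$, $s_1$ and $\lambda$. Choose $K_1$ to make this positive, then $s_1$, and then $\lambda$ with $|g_\lambda-g|<\delta_1$. Since
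\[
w-\hat v<\delta_1(1+\chi_1)-\tfrac12(q-q')\eta s,
\]
we have $w<\hat v$ where $s=s_1$ or $\pi\in\partial A''$. On the new graph over $\overline{A'}$ we have $w>\hat v$. Let $\tilde v=\max\{\hat v,w\}$ in the layer, continued slightly below the graph, and let $\tilde v=\hat v$ elsewhere. This function is piecewise strict and satisfies (a) and (c).

By the end of Step 2, the tangential gradients of $\hat v$ and $v$ on the new graph differ by at most $5\eta$. Also $|\partial_{\tilde\nu}v|\le2\eta$ there, since $X\cdot\tilde\nu=O(\rho)$. As $v$ is smooth, it follows that $|\nabla w-\nabla v|\le10\eta$ in the layer when $s_1$ and $\lambda$ are small. So $|\nabla\tilde v-\nabla v|\le10\eta$ a.e.\ in $E_{\tilde\psi}$. The two graphs are $O(\rho)$ apart and $v$ is smooth between them, which gives (d).
\end{proof}

\begin{proof}[Proof of Proposition \ref{sub}]
Put $L_j=10^{-3}2^{-j}$ and $q_j=q(L_j)$ for $j\ge1$. Fix $c>0$ with $(1+C_*)c\le\eps/100$ and $e^{4C_*c/\eps}\le3/2$. We start from $\psi=0$, $A=\{\eps/2<|x'|<5/2\}$, $\eta_0=c(1-q_1)/2$ and
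\[
v_0=F-\eta_0x_3+K_0x_3^2,\qquad K_0=200\eta_0^{-2},\qquad h=\eta_0/(4K_0).
\]
In $E_0$ we have $-\eta_0\le\partial_3v_0\le-\eta_0/2$ and $\Di v_0\ge-72+100>0$. So this is a state.

Stage $j$ begins with a state in which $\eta\le c2^{-j}(1-q_j)$. Let $\psi_*$ be the function $\psi$ of that state. Keeping $\psi_*$ and $L=L_j$ fixed, apply Lemma \ref{step} one or more times, until $\eta\le c2^{-j-1}(1-q_{j+1})$. The annuli shrink but always contain $\{\eps\le|x'|\le2\}$. We choose the numbers $\kappa$ used in stage $j$ with sum less than $\min\{L_j/3,\,2^{-j}h/4\}$.

We verify inductively that each application produces a state. The values of $\eta$ used in all stages have sum at most $c$. So (d) preserves the bound on $\nabla v-\nabla F$. Within stage $j$ consider, on the current annulus,
\[
M=\max\{|\partial_\tau(\psi-\psi_*)|,\ |\partial_\perp(\psi-\psi_*)|,\ L_j\}.
\]
Initially $M=L_j$. By (d), one application changes $\tau$ by at most $4C_*\eta/\eps$. By (b), it therefore replaces $M$ with at most $(M+\kappa)(1+4C_*\eta/\eps)$. Hence $M+\kappa\le2L_j$ throughout the stage. Points that leave the annulus are never modified again, so
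\[
|\nabla(\psi-\psi_*)|\le3L_j\quad\text{on $\R^2$, throughout stage $j$.}
\]
Since $\sum3L_j<1/100$, the induction is complete.

Let $(\psi_k,v_k,A_k,\eta_k)$ be the resulting sequence of states. The last estimate shows that $\psi_k$ converges in $C^1$ to a function $\psi$. The $v_k$ are uniformly Lipschitz on $E_{\psi_k}$. After extending them from these sets to $\R^3$ and passing to a subsequence, they converge locally uniformly to a function $v$. We have $v=v_0$ for $x_3\ge h/2$, and the gradient bound passes to the limit. This gives (a) and (b).

Let $\phi$ be an upper test function at a point $x$ as in (c). We may assume that it touches strictly. Then $v_k-\phi$ has a local maximum on $E_{\psi_k}$ at a point $x_k\to x$. If $x_k$ is on the graph of $\psi_k$, then $\partial_{\nu_k}\phi(x_k)\le\partial_{\nu_k}v_k(x_k)=\eta_k$. Since $\eta_k\to0$ and $\psi_k\to\psi$ in $C^1$, this is impossible for large $k$. So $x_k$ is an interior point. There $\phi$ touches an active branch of $v_k$ from above, whence $\Di\phi(x_k)>0$. Letting $k\to\infty$ proves (c).
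\end{proof}

It remains to pass from this subsolution to an eigenfunction. We use Perron's method, as Liu and Mitsuishi \cite{LM} do for the Dirichlet problem.

\begin{proof}[Proof of Theorem \ref{neg}]
\textbf{Step 1.} \emph{The domain.}
Take $\eps\le\delta/60$ and $h,\psi,v$ from Proposition \ref{sub}. Add to $\psi$ its mirror image in the line $\{x_1=-4\}$. Let $H$ be smooth, with $H=0$ on $[0,8]$, $H'>0$ on $(8,\infty)$ and $H(9)=1$. Define
\[
\Omega=\big\{(x',y)\in\R^2\times\R^{n-2}:\ |y|^2<(h-\psi(x'))^2\big(1-H(|x'+(4,0)|)\big)\big\}.
\]
This is a $C^1$ domain, symmetric in the hyperplane $\{x_1=-4\}$. Put $\Sigma=\bO\cap\{x_1=-4\}$. Joining points through the disc $\Omega\cap\{y=0\}$ shows that $\diam(\Omega)\le20$. So every $\Lambda\in[\delta\Lambda_\infty,\Lambda_\infty]$ satisfies $\Lambda\ge6\eps$. Fix such a $\Lambda$.

Let $\underline v(x',y)=v(x',h-|y|)^+$ for $|x'|\le2$, and let $\underline v=0$ elsewhere in $\bO$. This function is $S$-Lipschitz for some $S>0$. We claim that, where $\underline v>0$, every upper test function satisfies
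\begin{equation}\label{subs}
\min\{|\nabla\phi|-\Lambda\phi,\,-\Di\phi\}\le0 .
\end{equation}
If $|x'|\le\eps$, then $|\nabla\underline v|\le3\eps$ and $\underline v\ge1/2$ nearby, and the first part of Lemma \ref{ray}, which is local, gives \eqref{subs}. If $y=0$, there is no upper test function, by Proposition \ref{sub}(b). At the remaining points, rotational symmetry in $y$ forces $\nabla\phi$ to lie in the three-dimensional space spanned by the $x'$-plane and $y$. We restrict $\phi$ to this space and apply Proposition \ref{sub}(c).

\smallskip
\noindent\textbf{Step 2.} \emph{A solution away from $\Sigma$.}
Put $V=S\,d(\cdot,\Sigma)\ge\underline v$. By symmetry $2d(\cdot,\Sigma)\le\diam(\Omega)$, so $\Lambda V\le S$. Let $\mathcal S$ be the set of $S$-Lipschitz functions $U$ with $\underline v\le U\le V$ whose lower test functions at points outside $\Sigma$ satisfy
\begin{equation}\label{supers}
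|\nabla\phi|\ge\Lambda\phi,\qquad\Di\phi\le0 .
\end{equation}
Lemma \ref{ray}, applied to $-V$, shows that $V\in\mathcal S$. The set $\mathcal S$ is equicontinuous and closed under finite minima and uniform limits. Hence $u=\inf\mathcal S$ belongs to $\mathcal S$.

Let $\phi$ be an upper test function for $u$ at $x\notin\Sigma$. If $u(x)=0$, then $\phi$ has a local minimum on $\bO$ at $x$, so $x\in\Omega$ and $\Di\phi(x)=0$. If $u(x)=\underline v(x)>0$, then \eqref{subs} holds by Step 1.

Suppose that $u(x)>\underline v(x)$ and that \eqref{subs} fails. We may assume that $\phi$ touches strictly. For small $\kappa>0$, let $U=\min\{u,\phi-\kappa\}$ in a small neighbourhood of $x$, and let $U=u$ elsewhere. Then $U$ is continuous, $\underline v\le U\le V$, and $U$ satisfies \eqref{supers}. By Lemma \ref{ray} and the inequality $\Lambda V\le S$, the function $\min_z\{U(z)+Sd(\cdot,z)\}$ belongs to $\mathcal S$. It is smaller than $u$ at $x$, a contradiction. Thus $u$ solves \eqref{P} at all points outside $\Sigma$.

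\smallskip
\noindent\textbf{Step 3.} \emph{Odd reflection.}
Since $u=0$ on $\Sigma$, we may restrict $u$ to $\{x_1\ge-4\}$ and extend it oddly. The new function is Lipschitz. It is nonconstant because $\underline v\not\equiv0$, and it solves \eqref{P} outside $\Sigma$.

Let $\phi$ touch it from above at $x\in\Sigma$. Then $\phi|_\Sigma$ has a local minimum at $x$. If $x\in\partial\Omega$, then $\nu(x)\perp e_1$ by symmetry, so $\partial_\nu\phi(x)\le0$ and there is nothing to check. If $x\in\Omega$, then $\nabla\phi(x)$ is parallel to $e_1$. Oddness gives $\phi(x+te_1)+\phi(x-te_1)\ge0$ for small $t$, so $\Di\phi(x)\ge0$. Functions touching from below are treated in the same way. Hence \eqref{P} holds on all of $\bO$.
\end{proof}

\end{document}
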